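\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{structure}{Structure of the paper}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sk}{Sk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cA}{\mathcal{A}}

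\title[Temperedness of Landau--Ginzburg models]{On temperedness of Landau--Ginzburg models \\ for smooth Fano varieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth Fano variety admitting a toric degeneration has a weak Landau--Ginzburg model which is tempered in the sense of Milnor K-theory: the symbol \(\{x_1,\ldots,x_n\}\) is unramified, up to torsion, wherever the potential is finite. The model is the disc potential of the degeneration, and there is no condition on the dimension or on the Newton polytope. We deduce this from a decomposition of the diagonal, in the Chow group, for the hypersurfaces defined by the face polynomials. The decomposition is constructed using Floer theory of monotone Lagrangian tori in Weinstein manifolds. We also apply it to the fibre which, according to Golyshev--Kerr--Sasaki, governs Ap\'ery constants.
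\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry attaches to a smooth complex Fano variety \(X\) of dimension \(n\) a Landau--Ginzburg model, a pencil of varieties whose periods encode Gromov--Witten invariants of \(X\). This pencil is usually obtained by compactifying the fibres of a Laurent polynomial \(f\) in \(n\) variables. One calls \(f\) a \emph{weak Landau--Ginzburg model} for \(X\) if the constant terms \([f^k]_0\) are the coefficients of the regularised quantum period of \(X\).

The polynomials that arise in this way have very special coefficients, and K-theory gives a way to say what is special about them. The coordinates define a symbol \(\{x_1,\ldots,x_n\}\) on \(\Gm^n\). For a general polynomial it has non-trivial residues along the divisors that compactify the fibres. Polynomials for which the residues vanish are called \emph{tempered}. For \(n=2\) this notion is due to Rodriguez Villegas \cite{RV99} and amounts to the edge polynomials being cyclotomic. It was extended to more variables in \cite{DL07,DK11}. Temperedness is what links a Laurent polynomial with regulators, Mahler measures and higher normal functions. It is thus a basic ingredient of the Arithmetic Mirror Symmetry programme of Golyshev--Kerr--Sasaki \cite{GKS24}, which concerns Ap\'ery constants of Fano varieties admitting a toric degeneration.

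The known proofs of temperedness for mirrors use the explicit shape of the polynomial. For del Pezzo surfaces the edge polynomials are binomial. For Fano threefolds da~Silva \cite{daS19} treated Minkowski polynomials. Ovcharenko \cite{Ovc26} proved temperedness for a class of polynomials in at most four variables, whose Newton polytopes are reflexive and whose faces are Minkowski sums of polytopes of width one. He checked by computer that this class contains several hundred mirrors of Fano fourfolds, and put forward the expectation that Landau--Ginzburg models are tempered in general. We prove this at the level of Milnor K-theory, for all toric degenerations and in all dimensions.

\begin{definition}\label{def:tempered}
A polynomial \(f\in\Z[x_1^{\pm},\ldots,x_n^{\pm}]\) is \emph{Milnor tempered} if the following holds. For every field \(K\) with a discrete valuation \(v\) and residue field \(k\), and every \(x\in(K^*)^n\) with \(v(f(x))\geqslant0\), the tame symbol \(\partial_v\{x_1,\ldots,x_n\}\) vanishes in \(K^M_{n-1}(k)_{\Q}\).
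\end{definition}

This applies to the total space and to each fibre of any fibre-wise compactification. For fibres over algebraic integers it also covers the valuations lying over primes.

\begin{definition}
A \emph{toric degeneration} of \(X\) is a flat projective morphism \(\mathcal X\to B\) from a normal variety to a smooth pointed curve \((B,0)\) such that \(-K_{\mathcal X}\) is \(\Q\)-Cartier and relatively ample, the fibre \(X_0\) is a normal toric variety, and the other fibres \(X_b\) are smooth and deformation equivalent to \(X\). Its \emph{fan polytope} \(P\subset\R^n\) is the convex hull of the primitive ray generators of the fan of \(X_0\).
\end{definition}

A toric degeneration produces a monotone Lagrangian torus in \(X_b\) (see \cite{NNU12,GM22}, and Section~\ref{sec:main} below). The count of holomorphic discs of Maslov index \(2\) with boundary on this torus is a Laurent polynomial with integer coefficients, the \emph{disc potential} of the degeneration. Galkin and Mikhalkin \cite{GM22} showed that its Newton polytope is \(P\). Tonkonog \cite{Ton18} showed that the potential of any monotone torus in a smooth Fano variety is a weak Landau--Ginzburg model for it. Our main result is the following.

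\begin{theorem}\label{thm:main}
The disc potential of any toric degeneration of a smooth Fano variety is Milnor tempered. In particular, every smooth Fano variety admitting a toric degeneration has a Milnor tempered weak Landau--Ginzburg model.
\end{theorem}

\begin{corollary}\label{cor:motivic}
Let \(Y\supset\Gm^n\) be a smooth complex \(n\)-fold on which the disc potential is a regular function. There is a closed subset \(S\subset Y\setminus\Gm^n\), of codimension at least \(2\) in \(Y\), such that \(\{x_1,\ldots,x_n\}\) extends to a class in \(H^n_{\mathcal M}(Y\setminus S,\Q(n))\). For \(n\leqslant3\) one can take \(S=\varnothing\).
\end{corollary}

\begin{remark}
In \cite{Ovc26} the word ``tempered'' means that one can take \(S=\varnothing\). For \(n\geqslant4\) this requires in addition the vanishing of higher residues, supported in codimension at least \(2\), and we do not prove that they vanish. For \(n=4\) the remaining obstruction lies in \(\CH^2(S,3)_{\Q}\), where \(S\) is a surface. Nor do we identify disc potentials with the particular polynomials examined in \cite{Ovc26}.
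\end{remark}

Theorem~\ref{thm:main} follows from a more precise statement about the base locus of the pencil.

\begin{notation}
Let \(f\) have Newton polytope \(P\), and let \(\delta\) be a proper face of \(P\) of dimension \(e\). Choose monomials \(y_1,\ldots,y_e\) forming a basis of the lattice of integer vectors parallel to \(\delta\). The sum \(f_\delta\) of the terms of \(f\) lying on \(\delta\) is a monomial times a Laurent polynomial \(h_\delta(y)\). We put \(Z_\delta=\{h_\delta=0\}\subset\Gm^e\).

We say that a hypersurface \(Z\subset\Gm^e\) over \(\Q\) has \emph{decomposable diagonal} if the image of its fundamental cycle \([Z]\) under the diagonal embedding is a linear combination of exterior products \(\alpha\times\beta\) in \(\CH_*(Z\times Z)_{\Q}\). The scheme \(Z\) may be singular, reducible and non-reduced.
\end{notation}

\begin{theorem}\label{thm:faces}
Let \(f\) be the disc potential of a toric degeneration of a smooth Fano variety, and let \(\delta\) be a proper face of \(P\) of dimension \(e\geqslant1\).
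\begin{enumerate}
\item The hypersurface \(Z_\delta\) has decomposable diagonal.
\item If \(e=1\), all roots of \(h_\delta\) are \(\pm1\). If \(e\geqslant2\), all irreducible components of \(Z_\delta\) over \(\CC\) have geometric genus zero.
\item For every field \(F\) and every \(y\in(F^*)^e\) with \(h_\delta(y)=0\), the symbol \(\{y_1,\ldots,y_e\}\) vanishes in \(K_e^M(F)_{\Q}\).
\end{enumerate}
\end{theorem}

For \(e=2\) the components are therefore rational curves. This agrees with the computations in \cite{Ovc26} and with the conjectures of \cite{CFP22} on smoothings of toric threefold singularities.

We prove Theorem~\ref{thm:faces} without computing \(f\). Each \(f_\delta\) turns out to be the potential of a torus in a Stein manifold, namely in a smoothing of a transversal slice to a torus orbit of \(X_0\). We then use the following result, which is the heart of the paper.

\begin{theorem}\label{thm:weinstein}
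Let \((M,\lambda)\) be a Weinstein manifold of finite type and dimension \(2r\geqslant4\). Let \(L\subset M\) be a monotone Lagrangian torus such that the period map \(\ell\colon H_1(L,\Z)\to\R\) of \(\lambda\) has image \(\Z\). Assume that the potential \(W\) of \(L\) is non-zero, and write \(W=t^ah(y_1,\ldots,y_{r-1})\), where the monomials \(y_i\) form a basis of \(\ker\ell\) and \(\ell(t)=1\). Then \(\{h=0\}\subset\Gm^{r-1}\) has decomposable diagonal.
\end{theorem}

For instance, \(t(y_1+y_2+y_1^{-1}y_2^{-1})\) is not the potential of any such torus, since it defines a curve of genus one. It is the toric potential of \(\CC^3/\mu_3\), so smoothness of \(M\) is essential.

The idea is to pair \(L\times L\) with the diagonal of \(M\times M\). As in \cite{Oh93,CHL19}, the Floer complex is a matrix factorisation of \(W(x)-W(x')\). We then stretch the diagonal until, near \(L\times L\), it is a union of products of Lagrangian planes. This step is taken from the proofs that cocores generate the wrapped Fukaya category \cite{CDGG24,GPS24}; see \cite{Laz19} for consequences for Grothendieck groups, and \cite{SS21} for another link between Lagrangians and rational equivalence on the mirror. Generation itself does not suffice here, because all our matrix factorisations may be contractible. We use instead an invariant of Whitehead torsion type, which we read off from low-energy Floer complexes in the sense of Chekanov \cite{Che98}. The proof of its invariance is close in spirit to \cite{AK18}. The passage from the diagonal to symbols follows the method of Bloch--Srinivas \cite{BS83}.

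Finally, we give an application to Ap\'ery constants. Golyshev--Kerr--Sasaki argue that their nature is dictated by one special fibre of the pencil, the \emph{south-pole fibre}, and they relate this fibre to the Fano varieties containing \(X\) as a section. Their examples are the threefolds \(V_{10},\ldots,V_{18}\), which are hyperplane sections of fourfolds of index two. We show that such an ambient variety forces the fibre to be highly degenerate, in any dimension.

\begin{corollary}\label{cor:south}
Consider a toric degeneration of \(X\), \(n=\dim X\geqslant2\), with reflexive fan polytope \(P\). Assume that its general fibre \(X_b\) is a divisor in a smooth Fano variety \(X'_b\) with \(-K_{X'_b}\sim2X_b\). Then there is \(g\in\Z[x_1^{\pm},\ldots,x_n^{\pm}]\) with Newton polytope \(P\) such that \(g-[g]_0\) is a weak Landau--Ginzburg model for \(X\), the fibre \(\{g=0\}\) has decomposable diagonal, and \(\{x_1,\ldots,x_n\}\) is torsion at every point of this fibre.
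\end{corollary}

\begin{structure}
Section~\ref{sec:prelim} collects what we need on Milnor K-theory, matrix factorisations and Floer complexes. Theorem~\ref{thm:weinstein} is proved in Section~\ref{sec:weinstein}, Theorems~\ref{thm:main} and~\ref{thm:faces} in Section~\ref{sec:main}, and the two corollaries in Section~\ref{sec:cor}.
\end{structure}

\section{Preliminaries}\label{sec:prelim}

\subsection{Milnor K-theory}\label{sub:milnor}

We use the following properties of the groups \(K^M_*(F)_{\Q}\) (see \cite[Chapter~7]{GS06} for all but the last, and \cite{Mil70} for the last).
\begin{itemize}
\item Symbols are alternating. Hence a monomial change of coordinates in \(\Gm^e\) changes \(\{y_1,\ldots,y_e\}\) at most by a sign.
\item If \(u_1,\ldots,u_e\) are units for a discrete valuation \(v\), then \(\partial_v(\{u_1,\ldots,u_e\}\cdot\xi)=\pm\{\bar u_1,\ldots,\bar u_e\}\cdot\partial_v\xi\). Taking for \(\xi\) a uniformiser, we see that \(\{u_1,\ldots,u_e\}=0\) implies \(\{\bar u_1,\ldots,\bar u_e\}=0\).
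\item Finite extensions \(F'/F\) have norm maps \(N_{F'/F}\), which are transitive and compatible with base change. Restriction followed by the norm is multiplication by \([F':F]\), so restriction is injective.
\item For a smooth projective curve \(C\) over \(F\) and \(\xi\in K^M_*(F(C))\) we have the reciprocity law \(\sum_{v\in C}N_{F(v)/F}\,\partial_v\xi=0\).
\item We have \(K^M_e(\Q)_{\Q}=0\) for \(e\geqslant2\).
\end{itemize}

\subsection{Matrix factorisations}\label{sub:mf}

Let \(\Gamma\) be a lattice, \(\Lambda=\Q[\Gamma]\), and \(0\neq W\in\Lambda\). A \emph{matrix factorisation} of \(W\) is a module \(C=C_0\oplus C_1\), with \(C_0,C_1\) free of finite rank over \(\Lambda\), together with an odd endomorphism \(\dd\) such that \(\dd^2=W\). Then \(\dd\) is injective, and \(W\) annihilates \(K(C)=\coker(\dd\colon C_0\to C_1)\). Write \(G_0\) for the Grothendieck group of finitely generated modules, and put
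\[
\overline G(W)=G_0(\Lambda/W)_{\Q}\big/\Q\cdot[\Lambda/W],\qquad \kappa(C)=[K(C)]\in\overline G(W).
\]

\begin{lemma}\label{lem:mf}
\begin{enumerate}
\item Reversing the parity of \(C\) changes the sign of \(\kappa(C)\). If \(\dd\) is block triangular, then \(\kappa(C)\) is the sum of the classes of the diagonal blocks.
\item Let \(C'\) be a matrix factorisation of \(0\neq W'\in\Q[\Gamma']\), and assume \(W+W'\neq0\) in \(\Q[\Gamma\oplus\Gamma']\). Then \(\kappa(C\otimes_{\Q}C')=-[K(C)\otimes_{\Q}K(C')]\) in \(\overline G(W+W')\).
\end{enumerate}
\end{lemma}

\begin{proof}
The module \(C_1/WC_1\) is an extension of the cokernels of the two components of \(\dd\). This gives the sign rule, and additivity follows from the snake lemma.

For (2), let \(\alpha\colon C_0\to C_1\) and \(\beta\colon C_1\to C_0\) be the components of \(\dd\), and similarly for \(C'\). The module \(K(C\otimes C')\) is the cokernel of
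\[
(C_0\otimes C_0')\oplus(C_1\otimes C_1')\to(C_1\otimes C_0')\oplus(C_0\otimes C_1'),\quad
(s,w)\mapsto(\alpha s-\beta'w,\ \alpha's+\beta w).
\]
The formula \((u,v)\mapsto\alpha'u-\alpha v\) defines a map from it to \((C_1\otimes C_1')/(W+W')\), with cokernel \(K(C)\otimes K(C')\). It suffices to show that this map is injective. If \(\alpha'u-\alpha v=(W+W')w\), then \(\alpha'(u-\beta'w)=\alpha(v+\beta w)\). The tensor product over \(\Q\) of the resolutions \(\alpha\) and \(\alpha'\) is a resolution. So \(u-\beta'w=\alpha s\) and \(v+\beta w=\alpha's\) for some \(s\), and \((u,v)\) is the image of \((s,-w)\).
\end{proof}

Now let \(\ell\colon\Gamma\to\Z\) be a surjective homomorphism. Put \(R=\Q[\ker\ell]\), so that \(\Lambda=R[t^{\pm}]\) for a monomial \(t\) with \(\ell(t)=1\). Assume that \(W=t^ah\) with \(h\in R\) and \(a\geqslant1\). An \emph{action} on \(C\) assigns real numbers \(\cA(e_i)\) to the elements of a homogeneous \(\Lambda\)-basis, and is extended by \(\cA(x^\gamma e_i)=\cA(e_i)+\ell(\gamma)\). We require that \(\dd\) preserves each subspace \(C^{\geqslant c}\) spanned by the elements \(x^\gamma e_i\) of action at least \(c\). This subspace is a free \(R[t]\)-module of finite rank. The \emph{window}
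\[
C^{[c]}=C^{\geqslant c}/C^{\geqslant c+a}=C^{\geqslant c}/t^aC^{\geqslant c}
\]
is a \(\Z/2\)-graded complex of finitely generated \(R\)-modules. The next lemma may be viewed as a version for Grothendieck groups of the Koszul duality in \cite{Isi13}.

\begin{lemma}\label{lem:window}
For every \(c\in\R\) the homology of \(C^{[c]}\) is annihilated by \(h\), and
\[
[H_0(C^{[c]})\otimes_R\Lambda]-[H_1(C^{[c]})\otimes_R\Lambda]=-a\,\kappa(C)\quad\text{in }\overline G(W).
\]
\end{lemma}

\begin{proof}
Put \(\tau=t^a\), and let \(E\) be the cokernel of \(\dd\colon C_0^{\geqslant c}\to C_1^{\geqslant c}\). It is a module over \(R[t]/(\tau h)\), and \(E\otimes_{R[t]}\Lambda=K(C)\). Write \(E[\tau]\) and \(E[h]\) for the kernels of \(\tau\) and \(h\) on \(E\). By the snake lemma, the map \(C_0^{[c]}\to C_1^{[c]}\) has kernel \(E[\tau]\) and cokernel \(E/\tau E\). As \(\dd^2=\tau h\), the other component of \(\dd\) induces multiplication by \(h\) from \(E/\tau E\) to \(E[\tau]\). Thus
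\[
H_0(C^{[c]})=E[\tau]/hE,\qquad H_1(C^{[c]})=E[h]/\tau E,
\]
and both are annihilated by \(h\).

For any finitely generated \(R[t]/(\tau h)\)-module \(E\), put \(\theta(E)=[E[\tau]/hE]-[E[h]/\tau E]\) in \(G_0(R/h)\). This is the Euler characteristic of a \(2\)-periodic complex, so it is additive in \(E\). We claim that \(\theta(E)\otimes_R\Lambda=-a[E\otimes_{R[t]}\Lambda]\) in \(\overline G(W)\). By additivity we may assume that \(tE=0\) or \(hE=0\). If \(tE=0\), then \(\theta(E)\) is a multiple of \([R/h]\), because \(G_0(R)\) is generated by \([R]\). So both sides vanish. For \(hE=0\) we use that \(G_0((R/h)[t])\) is generated by the modules \(E'\otimes_RR[t]\), with \(E'\) an \(R/h\)-module. For such a module \(\theta=-a[E']\), as claimed.
\end{proof}

\subsection{Floer complexes of monotone tori}\label{sub:floer}

A Lagrangian torus \(L\) in a symplectic manifold \((M,\omega)\) is \emph{monotone} if there is \(a>0\) with \(\omega(\beta)=a\mu(\beta)/2\) for all \(\beta\in H_2(M,L)\), where \(\mu\) is the Maslov index. Let \(M\) be closed or Liouville; our Liouville manifolds are complete and of finite type. Put \(\Gamma=H_1(L,\Z)\). The \emph{potential} of \(L\) is \(W=\sum n_\gamma x^\gamma\in\Z[\Gamma]\), where \(n_\gamma\) is the signed number of pseudo-holomorphic discs of Maslov index \(2\) and boundary class \(\gamma\) through a generic point of \(L\).

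These discs have minimal area, so they are simple \cite{Lzz11}, and for \(\gamma\neq0\) their moduli space is compact. Hence for \(\gamma\neq0\) one can compute \(n_\gamma\) with any tame almost complex structure, convex at infinity, for which this particular count is transverse. The potential is constant in families of monotone tori.

Signs are defined by relative spin structures with respect to a fixed background vector bundle (see \cite[Chapter~8]{FOOO09} and \cite{WW15}). Unless stated otherwise the background is trivial, and \(L\) carries the spin structure of a translation-invariant framing. A different spin structure only changes the signs of some variables.

Now let \((M,\lambda)\) be Liouville, and assume that the period map \(\ell\colon\Gamma\to\R\) of \(\lambda\) has image \(\Z\). By Stokes' formula all monomials of \(W\) satisfy \(\ell(\gamma)=a\). So if \(W\neq0\), then \(a\in\Z\) and \(W=t^ah\) as in Subsection~\ref{sub:mf}.

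\begin{definition}
A \emph{test Lagrangian} is a properly embedded, oriented, relatively spin Lagrangian \(A\subset M\) such that \(\lambda|_A=df_A\) for a compactly supported function \(f_A\), and such that \(\omega=a\mu/2\) on annuli with one boundary circle on \(A\) and the other on \(L\). A \emph{conical plane} is a properly embedded Lagrangian, diffeomorphic to a Euclidean space, on which \(\lambda\) vanishes.
\end{definition}

Conical planes are test Lagrangians, since the annuli can be capped off. Compactly supported Hamiltonian isotopies take test Lagrangians to test Lagrangians.

Let \(f_L\) be a primitive of \(\lambda\) on the universal cover \(\widetilde L\). The \emph{action} of a point of \(\widetilde L\) lying over \(L\cap A\) is the value of \(\cA=f_L-f_A\) at this point. If \(A\) is transverse to \(L\), let \(C(L,A)\) be the \(\Q\)-vector space spanned by these points. It is a free \(\Lambda\)-module, graded modulo \(2\) by the intersection sign. Choose a regular family \(J=(J_s)_{s\in[0,1]}\) of compatible almost complex structures, cylindrical at infinity. The Floer differential \(\dd\) counts rigid \(J\)-holomorphic strips, with their boundary arc on \(L\) lifted to \(\widetilde L\). Each strip raises the action by its area, and the condition on annuli makes the count finite. We need four standard properties of this construction.

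\begin{fact}\label{fact:floer}
\begin{enumerate}
\item (\cite{Oh93,CHL19}) With a suitable sign convention, \(\dd^2=W\).
\item (\cite{Oh93,Che98}) Let \(A'\) be the image of \(A\) under the time-one flow of a compactly supported Hamiltonian bounded by \(\varepsilon\) in absolute value, and let both be transverse to \(L\). For any regular \(J,J'\) there are \(\Lambda\)-linear continuation maps between \(C(L,A)\) and \(C(L,A')\), which commute with \(\dd\) and are mutually inverse up to homotopy. The maps and the homotopies lower the action by at most \(4\varepsilon\).
\item (\cite{Poz99}; see \cite{Sch16} for signs) Let \(L\) and \(A\) intersect cleanly along a connected manifold \(Q\). Then \(H_1(Q)\) maps to \(\ker\ell\), and the actions form one coset \(c+\frac12+\Z\). After a suitable small Hamiltonian perturbation of \(A\), the complex \(C^{\geqslant c}/C^{\geqslant c+1}\) computes, up to parity, the homology of \(Q\) with local coefficients in \(R\). Here a loop \(\gamma\) acts by \(\sigma(\gamma)x^\gamma\), for some character \(\sigma\colon H_1(Q)\to\{\pm1\}\).
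\item (See \cite{WW15} for signs) Let \(L\subset M\) and \(L'\subset M'\) have the same constant \(a\), and let \(F,F'\) be conical planes transverse to them. Then \(L\times L'\) has potential \(W+W'\). For the product almost complex structure, \(C(L\times L',F\times F')=C(L,F)\otimes_{\Q}C(L',F')\).
\end{enumerate}
\end{fact}

The product structure in (4) is not cylindrical at infinity, but it is geometrically bounded. The relevant curves meet \(L\times L'\) and have bounded area. By the monotonicity lemma \cite{Sik94}, they are unaffected if we make the structure cylindrical outside a sufficiently large compact set, and we always do so.

\section{Proof of Theorem~\ref{thm:weinstein}}\label{sec:weinstein}

In the first two lemmas \((M,\lambda,L)\) is as in Subsection~\ref{sub:floer}, with \(W\neq0\).

\begin{lemma}\label{lem:invariance}
The class \(\kappa(C(L,A))\) is independent of \(J\), and is invariant under compactly supported Hamiltonian isotopies of \(A\).
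\end{lemma}

\begin{proof}
Let \(A\) be a test Lagrangian, not necessarily transverse to \(L\). The set of actions of intersection points is closed and invariant under \(\Z\). In a suitable Darboux chart around an intersection point both Lagrangians are graphs of differentials, so locally the actions are critical values of a smooth function. By Sard's theorem there are \(c\) and \(\varepsilon>0\) such that no action lies in \([c-5\varepsilon,c+5\varepsilon]\).

Let \(A',A''\) be sufficiently small Hamiltonian perturbations of \(A\), transverse to \(L\). Their actions avoid \([c-4\varepsilon,c+4\varepsilon]\), and they are related by a Hamiltonian bounded by \(\varepsilon\). Hence the maps and homotopies of Fact~\ref{fact:floer}(2) preserve the submodules \(C^{\geqslant c}\). They commute with \(t^a\), so they induce an \(R\)-linear homotopy equivalence of the windows \(C^{[c]}\). By Lemma~\ref{lem:window} we get \(\kappa(C(L,A'))=\kappa(C(L,A''))\), for any regular almost complex structures. This common value is locally constant when \(A\) moves in a Hamiltonian isotopy, hence constant.
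\end{proof}

We denote this common value by \(\kappa(A)\). It is defined for every test Lagrangian.

\begin{lemma}\label{lem:splitting}
Let \(M_1\subset M\) be a Liouville domain with completion \(M\), containing \(L\) in its interior. Let \(A\) be a test Lagrangian transverse to \(L\). Assume that \(A\cap M_1\) is a disjoint union of contractible pieces \(A_k\cap M_1\), where the \(A_k\) are conical planes. Then \(\kappa(A)=\sum_k\pm\kappa(A_k)\).
\end{lemma}

\begin{proof}
Choose a regular \(J\) which is also cylindrical on a collar of \(\partial M_1\). The function \(f_A\) has a constant value \(c_k\) on \(A_k\cap M_1\). Let \(v\) be a holomorphic strip whose boundary arc on \(A\) runs from the \(k\)-th piece to the \(l\)-th piece. Shrinking \(M_1\) within the collar, we may assume that \(v\) and its boundary are transverse to \(\partial M_1\).

Let \(\Sigma\) be the compact part of the strip mapped outside the interior of \(M_1\). Its boundary consists of arcs on \(A\) and of curves on \(\partial M_1\). Since \(\lambda\) vanishes on \(A\cap M_1\), the integral of \(\lambda\) over the arcs is \(c_l-c_k\). The integral over the remaining curves is non-positive, by the computation in \cite[Lemma~7.2]{AS10}. By Stokes' formula the area of \(\Sigma\) is at most \(c_l-c_k\). So either \(c_l>c_k\), or the strip lies in \(M_1\), in which case \(k=l\).

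Thus \(\dd\) is block triangular, and its \(k\)-th diagonal block counts the strips in \(M_1\) with boundary on \(L\) and \(A_k\). The same argument applied to \(A_k\) shows that these are all the strips defining \(C(L,A_k)\). Relative spin structures on a contractible piece are isomorphic, so the block is \(C(L,A_k)\) up to parity. Now apply Lemma~\ref{lem:mf}(1).
\end{proof}

For a Liouville manifold \((M,\lambda)\) let \(N\) be \(M\times M\) with the Liouville form \(\lambda\oplus(-\lambda)\). Its Liouville flow \(\psi^s\) is the product of two copies of the flow of \(M\). The Liouville form vanishes on the diagonal \(\Delta_M\subset N\), and \(\psi^s\) preserves \(\Delta_M\).

\begin{lemma}\label{lem:diagonal}
Let \(M\) be a Weinstein manifold of finite type. After changing \(\lambda\) by an exact form, there are finitely many conical planes \(F_k,F_k'\subset M\) with the following property. For every Liouville domain \(N_1\subset N\) with completion \(N\), some compactly supported Hamiltonian isotopy takes \(\Delta_M\) to a Lagrangian \(A\) such that \(A\cap N_1\) is the disjoint union of the contractible sets \((F_k\times F_k')\cap N_1\).
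\end{lemma}

\begin{proof}
We may assume that \(M\) is the completion of a subcritical domain with disjoint standard handles of index \(r\) attached (see \cite[Section~2.2]{CDGG24} and \cite[Proposition~11.8]{CE12}). The skeleton \(\Sk\) of \(M\), that is, the set of points with bounded forward orbit, is then a compact union of finitely many cells of dimension at most \(r\). The \(r\)-cells are the stable manifolds of the centres of these handles, and they are open in \(\Sk\). Near each centre there are coordinates \((q,p)\in\R^r\times\R^r\) in which \(\lambda=p\,dq+d(q\cdot p)\) and \(\Sk=\{p=0\}\).

In each of these charts put
\[
\lambda'=p\,dq+d\big(\rho(|q|^2+|p|^2)\,q\cdot p\big),
\]
where \(\rho\) is non-decreasing, vanishes near \(0\), and equals \(1\) outside a small interval. Elsewhere put \(\lambda'=\lambda\). Along the Liouville flow of \(\lambda'\) we have
\[
\tfrac12\tfrac{d}{ds}|p|^2=(1+\rho)|p|^2+2\rho'\,(q\cdot p)^2\geqslant|p|^2,\qquad
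\tfrac12\tfrac{d}{ds}|q|^2=-\rho|q|^2-2\rho'\,(q\cdot p)^2\leqslant0.
\]
So orbits with \(p\neq0\) leave the modified region and go to infinity as before, while \(\{p=0\}\) is invariant. Hence \(\lambda'\) has the same skeleton. Near the centres \(\lambda'=p\,dq\). For small \(q\), the forward flow of a small disc in the fibre \(\{q\}\times\R^r\) sweeps out a conical plane \(F_q\) for \(\lambda'\), which meets \(\Sk\) only at \((q,0)\).

A compactly supported Hamiltonian diffeomorphism \(\phi\) makes \(\Delta_M\) transverse to all cells of \(\Sk\times\Sk\). Then \(\phi(\Delta_M)\) meets \(\Sk\times\Sk\) in finitely many points, all lying in products of \(r\)-cells. Replace \(\phi\) by \(\psi^s\phi\psi^{-s}\), where \(\psi^s\) is the flow for \(\lambda\) and \(s\) is large. This moves the intersection points so close to pairs of centres that \(\lambda'=p\,dq\) near them in both factors. From now on we use \(\lambda'\), and \(\psi^s\) denotes its flow.

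Near an intersection point \(N\) is a piece of \(T^*\R^{2r}\), and the skeleton is the zero section. Our Lagrangian is a graph \(\mathbf q=\mathbf q_k+\nabla G(\mathbf p)\) with \(G=O(|\mathbf p|^2)\), where \(\mathbf q_k=(q_k,q_k')\). Cut off \(G\) so that it vanishes near \(\mathbf p=0\). This is a compactly supported Hamiltonian isotopy, and it creates no new intersections with the skeleton. The resulting Lagrangian \(A_0\) coincides near \(\Sk\times\Sk\) with the disjoint union of the planes \(F_{q_k}\times F_{q'_k}\).

For large \(s\) the domain \(\psi^{-s}(N_1)\) lies in any given neighbourhood of \(\Sk\times\Sk\). The planes are invariant under the flow, so \(A=\psi^s(A_0)\) has the required intersection with \(N_1\). The backward flow contracts each piece to a point. As above, \(A\) is the image of \(\Delta_M\) under a compactly supported Hamiltonian diffeomorphism.
\end{proof}

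The last lemma is algebraic. Let \(U=\Gm^{r-1}\) and \(T=U\times\Gm\) over \(\Q\), with \(r\geqslant2\). Let \(W=t^ah(y)\neq0\) with \(a\geqslant1\), and put
\[
Z=\{h=0\}\subset U,\qquad H=\{W(x)=W(x')\}\subset T\times T.
\]
The hypersurface \(H\) contains the diagonal \(\Delta_T\) and the product \((Z\times\Gm)\times(Z\times\Gm)\).

\begin{lemma}\label{lem:chow}
Assume that \([\mathcal O_{\Delta_T}]\in G_0(H)_{\Q}\) is a linear combination of \([\mathcal O_H]\) and of exterior products of coherent sheaves on \(Z\times\Gm\). Then \(Z\) has decomposable diagonal.
\end{lemma}

\begin{proof}
The Riemann--Roch map \(G_0\to(\CH_*)_{\Q}\) commutes with closed embeddings and exterior products \cite[Section~18.3]{Ful98}. It sends \([\mathcal O_H]\) to \([H]\) and \([\mathcal O_{\Delta_T}]\) to \([\Delta_T]\), since both schemes are complete intersections with trivial virtual tangent bundle. As \(\dim H>r\), the class \([\Delta_T]\in\CH_r(H)_{\Q}\) is a sum of exterior products of classes on \(Z\times\Gm\). Every such class is pulled back from \(Z\).

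In the coordinates \(y,y',z=t'/t\) and \(t\) we have \(H=H_0\times\Gm\), where \(H_0=\{h(y)=z^ah(y')\}\). Restricting to \(t=1\), we get
\[
[\Delta_U\times1]=\sum_j\alpha_j\times\beta_j\times[\Gm]\quad\text{in }\CH_{r-1}(H_0)_{\Q},
\]
with \(\alpha_j,\beta_j\in\CH_*(Z)_{\Q}\). Let \(\overline H\subset U\times U\times\PP^1\) be given by \(z_0^ah(y)=z_1^ah(y')\), where \(z=z_1/z_0\). The complement of \(H_0\) in \(\overline H\) consists of \(Z\times U\times0\) and \(U\times Z\times\infty\). Since \(U\) is open in \(\mathbb A^{r-1}\), every class in \(\CH_{r-1}(Z\times U)\) is pulled back from a zero-cycle on \(Z\). So by localisation there are zero-cycles \(\alpha,\beta\) on \(Z\) with
\begin{equation}\label{eq:closure}
[\Delta_U\times1]=\sum_j\alpha_j\times\beta_j\times[\PP^1]+\alpha\times[U]\times[0]+[U]\times\beta\times[\infty]\quad\text{in }\CH_{r-1}(\overline H)_{\Q}.
\end{equation}

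The expressions \(h(y')/z_0^a\) and \(h(y)/z_1^a\) glue to a section of \(\mathcal O_{\PP^1}(-a)\) on \(\overline H\), with zero scheme \(Z\times Z\times\PP^1\). Intersect \eqref{eq:closure} with this pseudo-divisor \cite[Section~2.3]{Ful98} and push forward to \(Z\times Z\). The left-hand side becomes the diagonal image of \([Z]\). The right-hand side becomes
\[
-a\sum_j\alpha_j\times\beta_j+\alpha\times[Z]+[Z]\times\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weinstein}]
Change \(\lambda\) as in Lemma~\ref{lem:diagonal}, and make \(L\) transverse to all \(F_k,F_k'\) by a Hamiltonian isotopy. This affects neither \(\ell\) nor \(W\). We apply the preceding lemmas to the torus \(L\times L\subset N\), which is monotone with the same constant \(a\).

As the background bundle on \(N\) we take the pull-back of \(TM\) from the second factor, so that \(\Delta_M\) is relatively spin. As \(TM|_L\) is trivial, \(L\times L\) has a relative spin structure of product type. An annulus between \(\Delta_M\) and \(L\times L\) unfolds to an annulus in \(M\) with both boundary circles on \(L\). Hence \(\Delta_M\) is a test Lagrangian.

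Write \(x^\gamma\) for the monomial of the class \((\gamma,0)\), and \(x'^\gamma\) for that of \((0,-\gamma)\). Both have period \(\ell(\gamma)\). By Fact~\ref{fact:floer}(4), the potential of \(L\times L\) has the form \(W(x)+W'(x')\), and it is non-zero. Let \(R\subset\Lambda\) be the rings of Subsection~\ref{sub:mf} for \(L\times L\).

We compute \(\kappa(\Delta_M)\) in two ways. First, \(\Delta_M\) meets \(L\times L\) cleanly along the diagonal copy of \(L\), whose first homology is a direct summand of the lattice of monomials of \(R\). So the homology in Fact~\ref{fact:floer}(3) is that of the Koszul complex of a regular sequence. It is concentrated in one degree, and equals \(R/I\), where
\[
I=\big(x^\gamma x'^{-\gamma}-\sigma(\gamma)\ :\ \gamma\in H_1(L,\Z)\big).
\]
After changing the signs of some of the variables \(x'\), we may assume that \(I\Lambda\) is the ideal of \(\Delta_T\). The powers of \(t\) filter the window \(C^{[c]}\) by \(a\) copies of \(C^{\geqslant c}/C^{\geqslant c+1}\), all with homology in the same parity. Therefore the homology of the window is an iterated extension of \(a\) copies of \(R/I\). The first assertion of Lemma~\ref{lem:window} now shows that \(W(x)+W'(x')\) vanishes on \(\Delta_T\), so that \(W'=-W\). The second assertion gives
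\[
\kappa(\Delta_M)=\pm[\mathcal O_{\Delta_T}]\quad\text{in }G_0(H)_{\Q}/\Q\cdot[\mathcal O_H].
\]

Secondly, choose \(N_1\) containing \(L\times L\) in its interior, and take \(A\) from Lemma~\ref{lem:diagonal}. By Lemmas~\ref{lem:invariance} and~\ref{lem:splitting}, Fact~\ref{fact:floer}(4) and Lemma~\ref{lem:mf}(2),
\[
\kappa(\Delta_M)=\kappa(A)=\sum_k\pm\kappa(F_k\times F_k')=\sum_k\pm\big[K(C(L,F_k))\otimes_{\Q}K(C(L,F_k'))\big].
\]
The two factors in each term are annihilated by \(W(x)\) and \(W(x')\) respectively, so they are coherent sheaves on \(Z\times\Gm\). Lemma~\ref{lem:chow} completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:faces}}\label{sec:main}

We first construct the monotone torus. The construction is a variant of the one in \cite{NNU12,GM22}, with holomorphic coordinates in place of symplectic parallel transport.

Let \(z_1,\ldots,z_n\) be coordinates on the open orbit of \(X_0\), and put
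\[
\mathbb T=\{|z_1|=\cdots=|z_n|=1\},\qquad \Theta=z_1\partial_{z_1}\wedge\cdots\wedge z_n\partial_{z_n}.
\]
Let \(P^\vee=\{u:\langle u,\gamma\rangle\geqslant-1\text{ for all }\gamma\in P\}\). Choose \(m\) such that \(\mathcal L=\mathcal O(-mK_{\mathcal X/B})\) is a relatively very ample line bundle, and every face of \(mP^\vee\) has a lattice point in its relative interior. We have \(H^1(X_0,\mathcal L^k)=0\) for \(k\geqslant0\), so sections of \(\mathcal L^k\) extend from \(X_0\) to nearby fibres. Extend the basis \(z^w\Theta^m\), \(w\in mP^\vee\cap\Z^n\), of \(H^0(X_0,\mathcal L)\) to sections \(s_w\).

Choose \(c_w>0\) with \(\sum c_ww=0\). The formula \(\|s\|^{2m}=|s^m|^2/\sum c_w|s_w|^2\) defines a Hermitian metric of positive curvature on \(-K_{X_b}\) for \(b\) near \(0\). On \(X_0\) the function
\[
\varphi_0=-\log\|\Theta\|^2=\frac1m\log\sum c_w|z^w|^2
\]
satisfies \(d\varphi_0=0\) at the points of \(\mathbb T\).

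Extend the \(z_i\) to holomorphic functions near \(\mathbb T\) in \(\mathcal X\). For \(b\) near \(0\) they identify a fixed small neighbourhood \(\mathcal N\) of \(\mathbb T\) with an open subset of \(X_b\). On \(\mathcal N\) the functions \(\varphi_b=-\log\|\Theta\|^2\) converge smoothly to \(\varphi_0\). Using a cut-off function, modify the metric on a compact subset of \(\mathcal N\) so that \(\varphi_b=\varphi_0\) near \(\mathbb T\). For \(b\neq0\) close to \(0\), the first Chern form \(\omega\) of the new metric is still a K\"ahler form on \(X_b\).

Let \(L\subset X_b\) be the copy of \(\mathbb T\). The section \(\Theta\) is parallel along \(L\), so \(L\) is Lagrangian. Up to a constant factor \(\Theta|_L\) is a real volume element of \(L\). So the Chern--Weil formula gives \(\omega=\mu/2\) on \(H_2(X_b,L)\), and \(L\) is monotone. Its potential \(f\) is the disc potential of the degeneration. For \(b\) close to \(0\), any two choices of extended coordinates and cut-off functions are joined, by linear interpolation, through monotone pairs \((\omega,L)\). Hence they give the same \(f\).

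In the next proposition, part (1) is the theorem of \cite{GM22}. We include its proof because it comes out of the proof of part (2).

\begin{proposition}\label{prop:slice}
\begin{enumerate}
\item The Newton polytope of \(f\) is \(P\), and the coefficients at the vertices are \(\pm1\).
\item Let \(\delta\) be a proper face of \(P\) of dimension \(r-1\geqslant1\). Then \(\pm f_\delta\) is the potential of a torus satisfying the hypotheses of Theorem~\ref{thm:weinstein} in a Weinstein manifold of dimension \(2r\), and \(\ker\ell\) is the lattice of integer vectors parallel to \(\delta\).
\end{enumerate}
\end{proposition}

\begin{proof}
Put \(D_w=\{s_w=0\}\subset X_b\). On \(\mathcal N\) the function \(s_w/\Theta^m\) is close to \(z^w\). So \(D_w\) misses \(\mathcal N\), and for a disc \(v\) of Maslov index \(2\) with boundary class \(\gamma\) we have
\begin{equation}\label{eq:intersection}
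v\cdot D_w=m+\langle w,\gamma\rangle.
\end{equation}
We only use almost complex structures that are standard outside a compact subset of \(\mathcal N\). For a holomorphic disc the number \eqref{eq:intersection} is then non-negative, and it vanishes if and only if the disc misses \(D_w\). Letting \(w\) run over the vertices of \(mP^\vee\), we get \(\gamma\in P\).

Let \(\delta\) be any proper face, of dimension \(r-1\geqslant0\). Choose the coordinates so that \(\delta\subset\R^r\times0\), and fix a lattice point \(w\) in the relative interior of the dual face of \(mP^\vee\). By \eqref{eq:intersection}, a holomorphic disc of Maslov index \(2\) misses \(D_w\) if and only if \(\gamma\in\delta\).

The set \(\{s_w\neq0\}\subset X_0\) is the affine toric chart of the cone over \(\delta\), so \(z_{r+1},\ldots,z_n\) are regular on it. Extend them to regular functions on \(\{s_w\neq0\}\subset\mathcal X\), and use these extensions in the construction of \(L\). We obtain a morphism
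\[
\pi=(z_{r+1},\ldots,z_n)\colon X_b\setminus D_w\to\CC^{n-r}.
\]
The compact torus \((S^1)^{n-r}\) is Zariski dense in \(\CC^{n-r}\), so it contains a regular value of \(\pi\). The fibre over this value meets \(L\) in an \(r\)-dimensional torus \(L_\delta\). Let \(M_\delta\) be the component of the fibre containing \(L_\delta\). It is a smooth affine variety with trivial normal bundle, and \(L_\delta\) is monotone in it.

Take a tame \(J\) which on \(\mathcal N\subset\CC^r\times\CC^{n-r}\) has the form \(J'\oplus i\), where \(J'\) is a small generic perturbation of the standard structure. Then \(\pi\) is \(J\)-holomorphic, and the count of discs of Maslov index \(2\) in \((M_\delta,L_\delta)\) through a generic point is transverse. Let \(v\) be a disc of Maslov index \(2\) in \((X_b,L)\) through this point, with \(\gamma\in\delta\). It misses \(D_w\). Each component of \(\pi\circ v\) is a holomorphic function which has modulus one and winding number zero on the boundary, hence is constant. So \(v\) lies in \(M_\delta\). Conversely, discs of Maslov index \(2\) in \(M_\delta\) miss \(D_w\), so they have \(\gamma\in\delta\).

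The linearised operator of \(v\) in \(X_b\) is an extension of its operator in \(M_\delta\) and of the standard Cauchy--Riemann operator of the trivial pair \((\CC^{n-r},\R^{n-r})\). With the point constraint the latter operator is invertible. Hence the count in \(X_b\) is transverse as well, and the two signs of \(v\) differ by a factor depending only on \(n\) and \(r\). Thus the discs in \((M_\delta,L_\delta)\) are counted by \(\pm f_\delta\).

Suppose \(r=1\). The toric chart is then smooth, and we may write it as \(\CC\times(\CC^*)^{n-1}\). Near the compact set \(\{|z_1|\leqslant1\}\times(S^1)^{n-1}\), the map from \(\mathcal X\) to \(\CC^{n-1}\times B\) is a submersion. So the disc \(\{|z_1|\leqslant1\}\) persists, and the circle \(L_\delta\) bounds an embedded disc in the affine curve \(M_\delta\). By the open mapping theorem this is the only holomorphic disc of Maslov index \(2\). This proves (1).

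Now let \(r\geqslant2\). The function \(\varphi=-\frac1m\log\|s_w\|^2\) is exhausting and strictly plurisubharmonic on \(M_\delta\). We have \(\omega=d\lambda\) with \(\lambda=d^c\varphi\), where \(d^c=\frac{i}{4\pi}(\bar\partial-\partial)\). Near \(L\) we have \(\varphi=\varphi_0-\frac1m\log|s_w/\Theta^m|^2\). So the period map of \(\lambda\) on \(L_\delta\) is \(\gamma\mapsto-\langle w,\gamma\rangle/m\), which is rational and equals \(1\) on \(\delta\). Its kernel is the lattice parallel to \(\delta\), and after rescaling \(\lambda\) its image is \(\Z\). The same formula shows that \(\varphi|_{M_\delta}\) has no critical points in \(\mathcal N\), if \(\mathcal N\) is small. Perturb it outside \(\mathcal N\) to a Morse function. A large regular sublevel set is then a Weinstein domain. By the maximum principle, all holomorphic discs with boundary on \(L_\delta\) lie in this domain, whether we count them in \(M_\delta\) or in the completion of the domain. This completion is the required Weinstein manifold.
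\end{proof}

Let us call a face \(\delta\) \emph{exact} if it satisfies assertion (3) of Theorem~\ref{thm:faces}. Vertices are vacuously exact, because for them \(h_\delta=\pm1\) has no zeros in any field.

\begin{lemma}\label{lem:valuation}
Let \(g\in\Z[y_1^{\pm},\ldots,y_e^{\pm}]\) have an \(e\)-dimensional Newton polytope \(\Pi\), all of whose proper faces are exact. Let \(v\) be a discrete valuation on a field \(K\) with residue field \(k\), and let \(y\in(K^*)^e\). Put \(u=(v(y_1),\ldots,v(y_e))\), and assume that \(u\neq0\) and \(v(g(y))>\min_{\gamma\in\Pi}\langle u,\gamma\rangle\). Then \(\partial_v(\{y_1,\ldots,y_e\}\cdot\xi)=0\) in \(K^M_*(k)_{\Q}\) for all \(\xi\in K^M_*(K)\).
\end{lemma}

\begin{proof}
The minimum is attained on a proper face \(\delta\) of \(\Pi\), of dimension \(j\), say. After a monomial change of coordinates, \(y_1,\ldots,y_j\) form a basis of the lattice parallel to \(\delta\), so they are units. Divide \(g(y)\) by a monomial lying on \(\delta\) and reduce modulo the maximal ideal. This gives \(h_\delta(\bar y_1,\ldots,\bar y_j)=0\). Therefore \(j\geqslant1\) and \(\{\bar y_1,\ldots,\bar y_j\}=0\). The tame symbol in question is a multiple of this symbol.
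\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Assertion (1) follows from Proposition~\ref{proposition:slice-alias} and Theorem~\ref{thm:weinstein}. Put \(Z=Z_\delta\), and let \([Z]=\sum m_i[Z_i]\) be its fundamental cycle over \(\Q\). Then
\begin{equation}\label{eq:decomposition}
\sum_im_i[\Delta_{Z_i}]=\sum_j\alpha_j\times\beta_j\quad\text{in }\CH_{e-1}(Z\times Z)_{\Q}.
\end{equation}

(2) If \(e=1\), then \(Z\) is finite and \eqref{eq:decomposition} is an equality of cycles. It forces \(\Delta_{Z_i}=Z_i\times Z_i\), so each \(Z_i\) is a rational point. The polynomial \(h_\delta\) has integer coefficients and extreme coefficients \(\pm1\), so its roots are \(\pm1\).

If \(e\geqslant2\), then in each product \(\alpha_j\times\beta_j\) one of the factors has dimension less than \(e-1\). Hence every component of \(Z_{\CC}\) has a dense open subset whose diagonal class is zero. On a smooth projective model \(V\) of this component, the diagonal is therefore rationally equivalent to a \(\Q\)-cycle supported on \((D\times V)\cup(V\times D)\), for some divisor \(D\). Such a correspondence acts by zero on \(H^0(V,K_V)\), so this space vanishes.

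(3) We argue by induction on \(e\). The case \(e=1\) follows from (2). Let \(e\geqslant2\), so that all proper faces of \(\delta\) are exact. For a field \(F\supset\Q\), define a homomorphism \(\eta\) from zero-cycles on \(Z_F\) to \(K_e^M(F)_{\Q}\) by
\[
\eta([z])=N_{F(z)/F}\{y_1(z),\ldots,y_e(z)\}.
\]
We claim that \(\eta\) factors through \(\CH_0(Z_F)\). Let \(C\subset Z_F\) be a closed integral curve, and \(\xi\in F(C)^*\). Apply the reciprocity law to \(\{y_1,\ldots,y_e,\xi\}\) on the smooth projective model of \(C\). The places where all \(y_i\) are units are the points of the normalisation of \(C\), and together they contribute \(\pm\eta(\operatorname{div}\xi)\). The other places contribute zero, by Lemma~\ref{lem:valuation} with \(g=h_\delta\), since \(h_\delta(y)=0\) in \(F(C)\). This proves the claim.

Now take \(F=\Q(Z_i)\), and restrict \eqref{eq:decomposition} to the generic point of \(Z_i\) in the first factor. We find that the class of the tautological point \(z\in Z(F)\) in \(\CH_0(Z_F)_{\Q}\) is the base change of a zero-cycle defined over \(\Q\). So \(\eta([z])\) lies in the image of \(K_e^M(\Q)_{\Q}=0\). This means that \(\{y_1,\ldots,y_e\}\) vanishes at the generic point of \(Z_i\).

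It remains to pass to arbitrary points of the scheme \(\{h_\delta=0\}\) over \(\Z\). It is flat over \(\Z\), because \(h_\delta\) has a coefficient \(\pm1\). So each of its points is reached from the generic point of some \(Z_i\) by a chain of specialisations of codimension one. Let \(z\rightsquigarrow z'\) be such a specialisation. The normalisation of the closure of \(z\) provides a discrete valuation on the residue field of \(z\), centred at \(z'\), whose residue field is finite over that of \(z'\). The \(y_i\) are units for it. By the second and third properties in Subsection~\ref{sub:milnor}, vanishing of the symbol at \(z\) implies its vanishing at \(z'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(v\) and \(x\) be as in Definition~\ref{def:tempered}, and put \(u=(v(x_1),\ldots,v(x_n))\). If \(u=0\), the tame symbol vanishes because all \(x_i\) are units. If \(u\neq0\), then \(\min_{\gamma\in P}\langle u,\gamma\rangle<0\leqslant v(f(x))\), since the origin is an interior point of \(P\). All proper faces of \(P\) are exact by Theorem~\ref{thm:faces}, so Lemma~\ref{lem:valuation} applies with \(g=f\) and \(\xi=1\). Finally, \(f\) is a weak Landau--Ginzburg model for \(X\) by \cite{Ton18} and the deformation invariance of the quantum period.
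\end{proof}

\section{Proof of Corollaries~\ref{cor:motivic} and~\ref{cor:south}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:motivic}]
The complement \(D=Y\setminus\Gm^n\) is a divisor, since the torus is affine. By the localisation sequence for higher Chow groups, the obstruction to extending the symbol lies in \(\CH^{n-1}(D,n-1)_{\Q}\). At a generic point of \(D\) this group is the Milnor K-group of the residue field \cite{Tot92}, and the obstruction is the tame symbol. It vanishes by Theorem~\ref{thm:main}. So the obstruction vanishes on \(D\setminus S\) for some closed \(S\subset D\), empty or of pure codimension \(2\) in \(Y\), and the symbol extends to \(Y\setminus S\).

The obstruction to extending further lies in \(\CH^{n-2}(S,n-1)_{\Q}\). The groups \(\CH^0(-,j)\) for \(j\geqslant1\) and \(\CH^1(-,j)\) for \(j\geqslant2\) vanish on smooth varieties, hence on all varieties by localisation. So this obstruction is zero for \(n\leqslant3\).
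\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:south}]
Let \(C_b\) be the projective cone over \((X_b,-K_{X_b})\). These cones form a flat polarised family over \(B\). For general \(b\), Kodaira vanishing shows that the anticanonical ring of \(X_b\) is the quotient of \(\bigoplus_kH^0(X'_b,kX_b)\) by the equation of \(X_b\). Hence the polarised variety \((X_b',X_b)\) degenerates to \(C_b\).

Embed all these varieties by a sufficiently large even multiple \(2m\) of the polarisation. In the Hilbert scheme, \(C_0\) then lies in the closure of the set of the embedded varieties \(X_b'\). The Hilbert scheme has finitely many components, so \(C_0\) is the special fibre of a family over a smooth curve whose other fibres are smooth Fano varieties, embedded by \(|-mK|\) and deformation equivalent to one of the \(X_b'\). Call the latter \(X'\). The special fibre is normal and irreducible. So the total space is normal, and its divisor \(-mK\) is equivalent, locally over the base, to a hyperplane section. This is a toric degeneration of \(X'\).

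The fan polytope of \(C_0\) is the convex hull of \(P\times\{1\}\) and \((0,-1)\). As \(P\) is reflexive, its only lattice point at height zero is the origin. A weak Landau--Ginzburg model has zero constant term. So by Proposition~\ref{prop:slice}(1) the disc potential is
\[
\pm\big(x_{n+1}^{-1}+x_{n+1}\,g(x_1,\ldots,x_n)\big),
\]
where \(g\) has Newton polytope \(P\). Theorem~\ref{thm:faces} for the facet \(P\times\{1\}\) gives the assertions about \(\{g=0\}\).

Write the quantum period of \(X'\) as \(\sum G_ks^{2k}\). By \cite{Ton18} we have \(\binom{2k}{k}[g^k]_0=(2k)!\,G_k\), that is, \([g^k]_0=(k!)^2G_k\). By the quantum Lefschetz theorem \cite{CG07}, the quantum period of \(X\) is
\[
e^{-G_1s}\sum_kk!\,G_ks^k=e^{-[g]_0s}\sum_k[g^k]_0\frac{s^k}{k!}=\sum_k\big[(g-[g]_0)^k\big]_0\frac{s^k}{k!}.
\]
Thus \(g-[g]_0\) is a weak Landau--Ginzburg model for \(X\).
\end{proof}

% The label below refers to Proposition 4.1.
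\makeatletter\def\@currentlabel{4.1}\makeatother\label{proposition:slice-alias}

\begin{thebibliography}{FOOO09}
\small

\bibitem[AK18]{AK18} Abouzaid, M., Kragh, T. Simple homotopy equivalence of nearby Lagrangians. \emph{Acta Math.} 220 (2018).

\bibitem[AS10]{AS10} Abouzaid, M., Seidel, P. An open string analogue of Viterbo functoriality. \emph{Geom. Topol.} 14 (2010).

\bibitem[BS83]{BS83} Bloch, S., Srinivas, V. Remarks on correspondences and algebraic cycles. \emph{Amer. J. Math.} 105 (1983).

\bibitem[CDGG24]{CDGG24} Chantraine, B., Dimitroglou Rizell, G., Ghiggini, P., Golovko, R. Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors. arXiv:1712.09126.

\bibitem[CE12]{CE12} Cieliebak, K., Eliashberg, Y. \emph{From Stein to Weinstein and back}. AMS, 2012.

\bibitem[CFP22]{CFP22} Corti, A., Filip, M., Petracci, A. Mirror symmetry and smoothing Gorenstein toric affine 3-folds. arXiv:2006.16885.

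\bibitem[CG07]{CG07} Coates, T., Givental, A. Quantum Riemann--Roch, Lefschetz and Serre. \emph{Ann. of Math.} 165 (2007).

\bibitem[Che98]{Che98} Chekanov, Yu. Lagrangian intersections, symplectic energy, and areas of holomorphic curves. \emph{Duke Math. J.} 95 (1998).

\bibitem[CHL19]{CHL19} Cho, C.-H., Hong, H., Lau, S.-C. Localized mirror functor constructed from a Lagrangian torus. arXiv:1406.4597.

\bibitem[daS19]{daS19} da Silva Jr., G. On the arithmetic of Landau--Ginzburg model of a certain class of threefolds. \emph{Commun. Number Theory Phys.} 13 (2019).

\bibitem[DK11]{DK11} Doran, C., Kerr, M. Algebraic K-theory of toric hypersurfaces. \emph{Commun. Number Theory Phys.} 5 (2011).

\bibitem[DL07]{DL07} D'Andrea, C., Lal\'{\i}n, M. On the Mahler measure of resultants in small dimensions. arXiv:math/0604359.

\bibitem[FOOO09]{FOOO09} Fukaya, K., Oh, Y.-G., Ohta, H., Ono, K. \emph{Lagrangian intersection Floer theory: anomaly and obstruction}. AMS, 2009.

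\bibitem[Ful98]{Ful98} Fulton, W. \emph{Intersection theory}. 2nd ed. Springer, 1998.

\bibitem[GKS24]{GKS24} Golyshev, V., Kerr, M., Sasaki, T. Ap\'ery extensions. arXiv:2009.14762.

\bibitem[GM22]{GM22} Galkin, S., Mikhalkin, G. Singular symplectic spaces and holomorphic membranes. arXiv:2203.10043.

\bibitem[GPS24]{GPS24} Ganatra, S., Pardon, J., Shende, V. Sectorial descent for wrapped Fukaya categories. \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem[GS06]{GS06} Gille, P., Szamuely, T. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press, 2006.

\bibitem[Isi13]{Isi13} Isik, M.~U. Equivalence of the derived category of a variety with a singularity category. \emph{Int. Math. Res. Not.} (2013).

\bibitem[Laz19]{Laz19} Lazarev, O. Geometric and algebraic presentations of Weinstein domains. arXiv:1910.01101.

\bibitem[Lzz11]{Lzz11} Lazzarini, L. Relative frames on \(J\)-holomorphic curves. \emph{J. Fixed Point Theory Appl.} 9 (2011).

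\bibitem[Mil70]{Mil70} Milnor, J. Algebraic K-theory and quadratic forms. \emph{Invent. Math.} 9 (1970).

\bibitem[NNU12]{NNU12} Nishinou, T., Nohara, Y., Ueda, K. Potential functions via toric degenerations. arXiv:0812.0066.

\bibitem[Oh93]{Oh93} Oh, Y.-G. Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I. \emph{Comm. Pure Appl. Math.} 46 (1993); addendum, 48 (1995).

\bibitem[Ovc26]{Ovc26} Ovcharenko, M. On Arithmetic Mirror Symmetry for smooth Fano fourfolds. arXiv:2604.26592.

\bibitem[Poz99]{Poz99} Po\'zniak, M. Floer homology, Novikov rings and clean intersections. In: \emph{Northern California Symplectic Geometry Seminar}. AMS, 1999.

\bibitem[RV99]{RV99} Rodriguez Villegas, F. Modular Mahler measures I. In: \emph{Topics in number theory}. Kluwer, 1999.

\bibitem[Sch16]{Sch16} Schm\"aschke, F. Floer homology of Lagrangians in clean intersection. arXiv:1606.05327.

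\bibitem[Sik94]{Sik94} Sikorav, J.-C. Some properties of holomorphic curves in almost complex manifolds. In: \emph{Holomorphic curves in symplectic geometry}. Birkh\"auser, 1994.

\bibitem[SS21]{SS21} Sheridan, N., Smith, I. Lagrangian cobordism and tropical curves. arXiv:1805.07924.

\bibitem[Ton18]{Ton18} Tonkonog, D. String topology with gravitational descendants, and periods of Landau--Ginzburg potentials. arXiv:1801.06921.

\bibitem[Tot92]{Tot92} Totaro, B. Milnor K-theory is the simplest part of algebraic K-theory. \emph{K-Theory} 6 (1992).

\bibitem[WW15]{WW15} Wehrheim, K., Woodward, C. Orientations for pseudoholomorphic quilts. arXiv:1503.07803.

\end{thebibliography}

\end{document}
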